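\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\ad}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\s}{{\mathfrak s}}

\begin{document}

\title[Knot adjacency and the Alexander polynomial]{Knot adjacency, genus and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot $K$ is $n$-adjacent to a knot $K'$ if it has $n$ generalized crossings such that changing any non-empty set of them produces $K'$. Kalfagianni and Lin asked whether, for $n>1$, the genus of $K$ must exceed that of $K'$ unless the two knots are isotopic. We prove the Alexander polynomial version of this statement for all knots: $\Delta_{K'}$ divides $\Delta_K$, and we determine exactly which quotients occur. It follows that $g(K)\geq g(K')$ whenever $\Delta_{K'}$ detects the genus of $K'$. The proof uses Hermitian Seifert forms and the correction terms of cyclic branched covers. We also show that the question of Kalfagianni and Lin is equivalent, knot by knot, to the generalized cosmetic crossing conjecture. That conjecture is not settled here.

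\medskip
{\it AMS classification numbers:} 57K10, 57K14, 57K18.
\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset S^3$ be a knot. An embedded disc $D$ whose interior meets $K$ transversely in two points of opposite sign, and whose boundary misses $K$, is a {\it crossing disc}. Its boundary is a {\it crossing circle}. For an integer $q\neq 0$, surgery on $\partial D$ with slope $1/q$ puts $q$ left-handed full twists in the two strands that pass through $D$. This is a {\it generalized crossing change of order $q$}. Ordinary crossing changes are those of order $\pm1$.

An {\it $n$-collection} for $K$ consists of disjoint crossing discs $D_1,\ldots,D_n$ and non-zero integers $q_1,\ldots,q_n$. We put $L_j:=\partial D_j$ and $L:=\bigcup_j L_j$. For ${\bf i}\in\{0,1\}^n$, let $K({\bf i})$ be the knot obtained by making the change of order $q_j$ along every $D_j$ with $i_j=1$.

\begin{defi}{\rm (\cite{KL})}
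The knot $K$ is $n$-adjacent to $K'$, written $K\ad{n}K'$, if it has an $n$-collection for which $K({\bf i})$ is isotopic to $K'$ whenever ${\bf i}\neq{\bf 0}$.
\end{defi}

Isotopy may be understood as oriented or as unoriented, provided that the same choice is made throughout. Discarding discs shows that $n$-adjacency implies $m$-adjacency for $m\leq n$.

Kalfagianni and Lin proved that two distinct knots are $n$-adjacent for only finitely many $n$. They noted that no example with $n>1$ and $g(K)<g(K')$ was known, where $g$ is the genus, and they ended their paper with the following question.

\begin{question}\label{q:KL}{\rm (\cite[Remark 5.4]{KL})}
Let $K\ad{n}K'$ with $n>1$, and suppose that $K$ is not isotopic to $K'$. Must $g(K)>g(K')$?
\end{question}

We normalize the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. We write $\deg\Delta_K$ for the difference of its extreme exponents, so that $\deg\Delta_K\leq 2g(K)$. Our main result describes completely the Alexander polynomials of the knots that are adjacent to a given knot.

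\begin{theo}\label{theo:main}
Let $K'$ be any knot.

a) If $K\ad{2}K'$ by a collection with orders $q_1,q_2$, then
$$\Delta_K(t)=\Delta_{K'}(t)\,\bigl(1-q_1q_2\,f(t)f(t^{-1})\bigr)$$
for some $f\in\Z[t^{\pm1}]$ with $f(1)=0$ and $|f'(1)|\leq 1$.

b) For all non-zero $q_1,q_2$, every polynomial of this form is the Alexander polynomial of a knot that is $2$-adjacent to $K'$ with these orders.

c) If $K\ad{n}K'$ with $n\geq 3$, then $\Delta_K=\Delta_{K'}$.
\end{theo}

The substance of the theorem is the divisibility in a). It shows that for $n>1$ either $\deg\Delta_K>\deg\Delta_{K'}$ or $\Delta_K=\Delta_{K'}$. Thus Question \ref{q:KL} has a positive answer, for all knots, at the level of Alexander polynomials. For the genus itself we obtain:

\begin{corol}\label{corol:genus}
Suppose that $\deg\Delta_{K'}=2g(K')$ and that $K\ad{n}K'$ with $n>1$. Then $g(K)\geq g(K')$, and equality forces $\Delta_K=\Delta_{K'}$.
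\end{corol}

The hypothesis holds for fibered knots, and for homogeneous knots (\cite{Cr}), which include the alternating and the positive ones.

A generalized crossing change is {\it nugatory} if its crossing circle bounds a disc that misses the knot. It is {\it cosmetic} if it is not nugatory and yet preserves the isotopy class of the knot. Problem 1.58 of \cite{Ki} asks whether ordinary cosmetic crossing changes exist, and the generalized cosmetic crossing c\-on\-jec\-ture says that there are none of any order. This problem and Question \ref{q:KL} are posed separately in \cite{KL}. They turn out to be the same problem.

\begin{theo}\label{theo:equiv}
For a knot $K'$ the following are equivalent.

i) $K'$ admits no cosmetic generalized crossing change.

ii) If $K\ad{n}K'$ with $n>1$, then either $g(K)>g(K')$ or $K$ is isotopic to $K'$.

iii) Every knot $K$ with $K\ad{2}K'$ and $g(K)=g(K')$ is isotopic to $K'$.

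\noindent The equivalence also holds if only ordinary crossing changes are allowed in all three statements.
\end{theo}

We stress what is not proved. The cosmetic crossing conjecture remains open, and so, by Theorem \ref{theo:equiv}, does Question \ref{q:KL} in full. We also do not exclude $g(K)<g(K')$ when $\deg\Delta_{K'}<2g(K')$.

When $K'$ is trivial, part c) of Theorem \ref{theo:main} goes back to Askitas and Kalfagianni \cite{AK}, who treated ordinary crossing changes. Its proof in general is elementary. The Alexander polynomials of adjacent knots were also studied in \cite{KL2}, as an obstruction to fibering. Kalfagianni \cite{Ka} answered Question \ref{q:KL} for fibered $K'$ by first excluding cosmetic crossings, and the implication from i) to ii) follows her approach. Campisi, Doleshal and Staron \cite{CDS} observed that each crossing circle of an adjacency is either nugatory or cosmetic for $K'$. Seifert matrices were used to obstruct cosmetic crossings in \cite{BFKP}. The strongest general results on the conjecture that we know of are due to Lee \cite{Le}. He proves it for knots whose double branched cover is an L-space, by showing that a sum of correction terms is monotone under certain surgeries. We borrow this idea and apply it to all cyclic branched covers of prime order. Theorem \ref{theo:main} and Corollary \ref{corol:genus} do not require the conjecture to hold for $K'$.

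We now outline the paper. In Section two we express the effect of an $n$-collection on the Alexander polynomial through a matrix $(\lambda_{ij})$ of rational functions, which are equivariant linking numbers of the crossing circles. In Section three we prove Theorem \ref{theo:equiv}. Section four contains the proof of parts a) and c) of Theorem \ref{theo:main}. The point is to show that $\lambda_{12}$ is a Laurent polynomial. A perturbation argument for Hermitian matrices excludes poles on the unit circle. Correction terms show that $\lambda_{12}$ takes integral values at roots of unity of prime order, and this excludes the remaining poles. In Section five we give applications, and the examples that prove part b).

We work in the smooth category.

\section{Seifert surfaces and multiple crossing changes}
Let $J$ be a knot with disjoint crossing discs $D_1,\ldots,D_n$. Each $L_j$ has linking number zero with $J$, so $J$ bounds Seifert surfaces that miss $L$. Write $g_L(J)$ for the least genus of such a surface. We will use the following result, which rests on work of Gabai \cite{Ga}.

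\begin{theo}\label{theo:KLgenus}{\rm (\cite[Theorem 2.1]{KL})}
If a collection with crossing link $L$ exhibits $K\ad{n}K'$ for some $n\geq1$, then $g_L(K)=\max\{g(K),g(K')\}$.
\end{theo}

Let $S$ be any Seifert surface for $J$ that misses $L$ and is transverse to the discs. The intersection $S\cap D_j$ consists of circles and one arc $\alpha_j$, which joins the two points of $J\cap D_j$. We replace $D_j$ by a small neighborhood of $\alpha_j$ in $D_j$. This changes $L$ by an isotopy in the complement of $J$, and afterwards
$$S\cap D_j=\alpha_j\qquad (j=1,\ldots,n).$$
We always assume that this has been done. Twisting along $D_j$ then twists a band of $S$.

Choose a basis $x_1,\ldots,x_{2h}$ of $H_1(S)$, and let $V$ be the Seifert matrix. Let $a_j\in\Z^{2h}$ be the column vector with entries ${\rm lk}(x_k,L_j)$. Up to a common sign, these entries are the intersection numbers of the $x_k$ with $\alpha_j$. A change of order $p$ along $D_j$ replaces $V$ by $V-p\,a_ja_j^T$. Put
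$$z:=(1-t)(1-t^{-1}),\qquad W(t):=(1-t)V+(1-t^{-1})V^T=(1-t)(V-t^{-1}V^T).$$
Then $\det W=(-z)^h\Delta_J$, and the change replaces $W$ by $W-pz\,a_ja_j^T$. Define
\begin{equation}\label{eq:lambda}
\lambda_{ij}(t):=z\,a_i^TW^{-1}a_j=(1-t^{-1})\,a_i^T(V-t^{-1}V^T)^{-1}a_j\in\Q(t).
\end{equation}

\begin{lem}\label{lem:matrix}
We have $\lambda_{ji}(t)=\lambda_{ij}(t^{-1})$ and $\Delta_J\lambda_{ij}\in\Z[t^{\pm1}]$. The function $\lambda_{ij}$ is regular at $t=1$, with $\lambda_{ij}(1)=0$ and $|\lambda_{ij}'(1)|\leq1$. If $J_I$ is obtained from $J$ by changes of order $p_i$ along the discs $D_i$ with $i\in I$, then
\begin{equation}\label{eq:det}
\Delta_{J_I}=\Delta_J\cdot\det\bigl(\delta_{ij}-p_i\lambda_{ij}\bigr)_{i,j\in I}.
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $W(t)^T=W(t^{-1})$, and the second follows from Cramer's rule. The matrix $V-V^T$ is unimodular, so \eqref{eq:lambda} gives $\lambda_{ij}(1)=0$ and $\lambda_{ij}'(1)=a_i^T(V-V^T)^{-1}a_j$. This number is zero if $i=j$. If $i\neq j$, cap off $S$ with a disc and close up $\alpha_i$ and $\alpha_j$ by chords of that disc. The two closed curves meet at most once, and $\lambda_{ij}'(1)$ is their intersection number up to sign.

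Finally, \eqref{eq:det} follows by applying the identity $\det(1-AB)=\det(1-BA)$ to $W^{-1}\bigl(W-\sum_{i\in I}p_iz\,a_ia_i^T\bigr)$.
\end{proof}

We also need the meaning of $\lambda_{ij}$ in branched covers. Let $m$ be a prime, and let $\Sigma_m$ be the $m$-fold cyclic cover of $S^3$ branched over $J$. Its homology is acted on by $\Lambda_m:=\Z[t]/(t^m-1)$. Since $\Delta_J(1)=1$, the polynomial $\Delta_J$ has no root at an $m$-th root of unity. So $\lambda_{ij}$ defines an element of $\Lambda_m\otimes\Q$, and $\Sigma_m$ is a rational homology sphere. Each $L_j$ has $m$ lifts to $\Sigma_m$. Choose the lifts of $L_1,\ldots,L_n$ that lie in one fixed lift of $S^3\setminus S$. Let $\mu_j$ denote their meridians and $\ell_j$ the lifts of the Seifert longitudes.

\begin{lem}\label{lem:cover}
Let $N_m$ be the exterior in $\Sigma_m$ of all the lifts of $L$. Then $H_1(N_m;\Q)$ is a free $\Lambda_m\otimes\Q$-module with basis $\mu_1,\ldots,\mu_n$. For a suitable generator $t$ of the covering group,
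$$\ell_i=-\sum_j\lambda_{ij}(t)\,\mu_j\quad\hbox{in } H_1(N_m;\Q).$$
\end{lem}

\begin{proof}
By Alexander duality $H_1(S^3\setminus(S\cup L))$ has a basis $e_1,\ldots,e_{2h},\mu_1,\ldots,\mu_n$ that is dual, under linking, to $x_1,\ldots,x_{2h},L_1,\ldots,L_n$. Let $e$ be the column with entries $e_k$. The positive and negative push-offs of the $x_k$ are the entries of the columns
$$Ve+\sum_ja_j\mu_j\qquad\hbox{and}\qquad V^Te+\sum_ja_j\mu_j.$$
The $L_j$ bound disjoint discs, so $\ell_i=a_i^Te$. By the usual Mayer--Vietoris argument, $H_1(N_m)$ is generated over $\Lambda_m$ by the $e_k$ and the $\mu_j$, subject to
$$(V-t^{-1}V^T)\,e+(1-t^{-1})\sum_ja_j\mu_j=0.$$
The matrix $V-t^{-1}V^T$ is invertible over $\Lambda_m\otimes\Q$. Solving for $e$ and using \eqref{eq:lambda} proves the lemma.
\end{proof}

\section{Collections that do not lower the genus}
In this section we prove Theorem \ref{theo:equiv}. Given a crossing circle of a knot $J$, let $J(r)$ be the result of the change of order $r$ along it, with $J(0)=J$. We need the following special case of \cite[Theorem 4.3]{KL}.

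\begin{theo}\label{theo:KLlast}{\rm (Kalfagianni--Lin)}
Suppose that the crossing circle is not nugatory and that $q\neq0$. Then the knots $J(q),J(2q),J(3q),\ldots$ are not all isotopic to one another.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:equiv}]
Clearly ii) implies iii).

{\it i) implies ii).} We may assume that $n=2$. Suppose that $g(K)\leq g(K')$. By Theorem \ref{theo:KLgenus}, $K$ bounds a surface $S$ of genus $g(K')$ that meets each $D_j$ in a single arc. Choose a handlebody neighborhood $H$ of $S$, with $K$ in its interior, in which $D_1$ and $D_2$ are properly embedded. Let $X$ be the closure of $S^3\setminus H$.

The change along $D_1$ is effected by a homeomorphism of $H$, namely a twist along $D_1$. It carries $S$ to a Seifert surface $S_1$ for $K(1,0)$, and $H$ is a regular neighborhood of $S_1$ as well. Since $K(1,0)$ is isotopic to $K'$, the surface $S_1$ has minimal genus and is incompressible. Hence $\pi_1(X)$ injects into the group of $K(1,0)$.

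Now $D_2$ is a crossing disc for $K(1,0)$, and the change along it produces $K(1,1)$. Both knots are isotopic to $K'$, so i) shows that $L_2$ bounds a disc that misses $K(1,0)$. Therefore $L_2\subset\partial X$ is null-homotopic in $X$, and it bounds a disc in $X$ by Dehn's lemma. This disc misses $K$. Thus $K$ is isotopic to $K(0,1)$, and so to $K'$.

{\it iii) implies i).} Suppose that $K'$ has a cosmetic change of order $q$, along a disc $D$. Put $J_r:=K'(rq)$ for $r\in\Z$. Both $J_0$ and $J_1$ are isotopic to $K'$. Apply Theorem \ref{theo:KLlast} with $q$ and with $-q$. We find integers $u\leq0$ and $v\geq1$ such that $J_u,\ldots,J_v$ are all isotopic to $K'$, while $J_{u-1}$ and $J_{v+1}$ are not.

Two parallel copies of $D$, both of order $q$, exhibit $J_{u-1}\ad{2}K'$. Two parallel copies of order $-q$ exhibit $J_{v+1}\ad{2}K'$.

The exterior of $J_r\cup\partial D$ does not depend on $r$, and neither does the longitude of $J_r$ on its boundary. So the number $g_{\partial D}(J_r)$ does not depend on $r$. We compute it in two ways by Theorem \ref{theo:KLgenus} with $n=1$, using first the pair $J_0,J_1$ and then the pair $J_{u-1},J_{v+1}$. The result is
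$$g(K')=\max\{g(J_{u-1}),\,g(J_{v+1})\}.$$
So one of $J_{u-1}$ and $J_{v+1}$ contradicts iii).

In the first implication, i) was applied only to a change of order $q_2$. The collections built in the second have orders $\pm q$. This proves the statement about ordinary crossing changes.
\end{proof}

\section{Knot adjacency and the Alexander polynomial}
We keep the notation of Section two. Parts a) and c) of Theorem \ref{theo:main} will be deduced from the following result.

\begin{theo}\label{theo:poly}
Let $D_1,D_2$ be disjoint crossing discs for a knot $J$. Suppose that, for $j=1,2$, the change of some order $p_j\neq0$ along $D_j$ alone yields a knot isotopic to $J$. Then
$$\lambda_{11}=\lambda_{22}=0\qquad\hbox{and}\qquad\lambda_{12}\in\Z[t^{\pm1}].$$
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:main} a) and c), assuming Theorem \ref{theo:poly}]
Let $J:=K(1,\ldots,1)$, which is isotopic to $K'$, and put $p_j:=-q_j$. Making the changes of order $p_j$ on $J$ along all of the $D_j$ recovers $K$. Making them along a proper subset of the discs gives a knot isotopic to $K'$.

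If $n=2$, then \eqref{eq:det} and Theorem \ref{theo:poly} give
$$\Delta_K=\Delta_J\,(1-p_1p_2\lambda_{12}\lambda_{21}).$$
By Lemma \ref{lem:matrix}, $f:=\lambda_{12}$ has the properties required in a).

If $n\geq3$, apply \eqref{eq:det} first to the subsets with one element and then to those with two. We get $\lambda_{ii}=0$, and then $\lambda_{ij}(t)\lambda_{ij}(t^{-1})=0$. So every $\lambda_{ij}$ vanishes, and $\Delta_K=\Delta_J$.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{theo:poly}. The equalities $\lambda_{11}=\lambda_{22}=0$ are immediate from \eqref{eq:det}. It remains to study the poles of $\lambda_{12}$.

\subsection{Poles on the unit circle}

\begin{pro}\label{pro:circle}
The function $\lambda_{12}$ has no pole on the unit circle.
\end{pro}

\begin{proof}
By Lemma \ref{lem:matrix} it is enough to consider a point $\omega\neq1$ of the circle. Fix $j\in\{1,2\}$, write $a=a_j$ and $p=p_j$, and put $W':=W-pz\,aa^T$.

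Over the principal ideal domain $R:=\C[t^{\pm1},(1-t)^{-1}]$, the matrices $W$ and $W'$ present the Alexander modules of two isotopic knots. Orientations play no role, because $W(t^{-1})=W(t)^T$ has the same Smith normal form as $W(t)$. The two matrices have the same size, so $W'=PWQ$ with $P$ and $Q$ invertible over $R$.

Let $t\neq\omega$ range over a short arc of the unit circle around $\omega$. Then $W(t)$ and $W'(t)$ are invertible Hermitian matrices, and $z=|1-t|^2>0$. The matrices $P(t)$ and $Q(t)$ are bounded. Hence there is a constant $C\geq1$, independent of $t$, such that the ordered singular values satisfy $\sigma_k(W')\leq C\sigma_k(W)$ for all $k$. For every $y>0$ it follows that
\begin{equation}\label{eq:ratio}
\left|\frac{\det(W'-iy)}{\det(W-iy)}\right|
=\prod_k\left(\frac{\sigma_k(W')^2+y^2}{\sigma_k(W)^2+y^2}\right)^{1/2}\leq C^{2h}.
\end{equation}

Let $w_1,\ldots,w_{2h}$ be the eigenvalues of $W(t)$, and let $a^{(k)}$ be the coordinates of $a$ in an orthonormal basis of eigenvectors. The quotient of determinants in \eqref{eq:ratio} equals
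$$1-pz\,a^T(W-iy)^{-1}a=1-pz\sum_k\frac{|a^{(k)}|^2}{w_k-iy}.$$
Taking imaginary parts, we obtain
$$|p|\,z\sum_k\frac{y\,|a^{(k)}|^2}{w_k^2+y^2}\leq C^{2h}.$$
All terms of this sum are non-negative. Keeping only the $k$-th and choosing $y=|w_k|$ gives
$$\frac{z\,|a^{(k)}|^2}{|w_k|}\leq 2C^{2h}\qquad\hbox{for every } k.$$
Such a bound holds for $a_1$ and for $a_2$, in the same basis of eigenvectors. Therefore
$$|\lambda_{12}(t)|\leq\sum_k\frac{z\,|a_1^{(k)}|\,|a_2^{(k)}|}{|w_k|}$$
stays bounded as $t\to\omega$.
\end{proof}

\subsection{Correction terms of cyclic branched covers}
Ozsv\'ath and Szab\'o \cite{OS} assign a rational number $d(Y,\s)$ to each spin$^c$ structure $\s$ on an oriented rational homology sphere $Y$. We need one property of it. Let $Z$ be a negative definite cobordism between rational homology spheres $Y$ and $Y'$, consisting of a single $2$-handle. Then every spin$^c$ structure $\s$ on $Z$ satisfies
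\begin{equation}\label{eq:OS}
d(Y',\s|_{Y'})-d(Y,\s|_Y)\geq\frac{c_1(\s)^2+1}{4}.
\end{equation}
See \cite[Proposition 9.4 and the proof of Theorem 9.6]{OS}. Put
$$d_{\rm tot}(Y):=\sum_{\s}d(Y,\s).$$
This is an invariant of the oriented manifold $Y$. The next lemma is the qualitative part of Lee's monotonicity theorem \cite{Le}. We include a proof.

\begin{lem}\label{lem:Lee}{\rm (Lee)}
Let $M$ be the exterior of a knot in a rational homology sphere, with meridian $\mu$. Suppose that the knot has a longitude $\ell$ of finite order in $H_1(M)$, and orient $\mu$ and $\ell$ in the standard way. Then, for all $k\in\Z$, the Dehn fillings of $M$ satisfy
$$d_{\rm tot}\bigl(M(\mu+(k-1)\ell)\bigr)\geq d_{\rm tot}\bigl(M(\mu+k\ell)\bigr).$$
The inequality is strict if $\ell\neq0$ in $H_1(M)$.
\end{lem}

\begin{proof}
All these fillings are rational homology spheres. Replacing $\mu$ by $\mu+k\ell$, we may take $k=0$. Put $Y:=M(\mu)$ and $Y':=M(\mu-\ell)$. Let $o$ be the order of $\ell$ in $H_1(M)$. Since $\mu$ has infinite order, $o$ is also the order of the knot in $H_1(Y)$.

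Let $Z$ be the cobordism from $Y$ to $Y'$ given by a $2$-handle attached along the knot, with framing $-1$ relative to $\ell$. Let $F\in H_2(Z;\Q)$ be the class that maps to the core of the handle in $H_2(Z,Y;\Q)$. Then $F\cdot F=-1$, and $H_2(Z)/{\rm torsion}$ is generated by $oF$. For a spin$^c$ structure $\s$ on $Z$ put $u(\s):=\langle c_1(\s),F\rangle$, so that $c_1(\s)^2=-u(\s)^2$.

We have $H^3(Z,Y)=H^3(Z,Y')=0$, so the restriction maps from ${\rm Spin}^c(Z)$ to ${\rm Spin}^c(Y)$ and to ${\rm Spin}^c(Y')$ are onto. Their fibers are the orbits of the Poincar\'e duals of the cocore and of the core, respectively. Each of these two classes takes the value $\pm1$ on $F$, and so it changes $u$ by $\pm2$. Consequently the set
$$\mathcal S:=\{\s\in{\rm Spin}^c(Z):-1<u(\s)\leq1\}$$
restricts bijectively to both ends. Summing \eqref{eq:OS} over $\mathcal S$ gives
$$d_{\rm tot}(Y')-d_{\rm tot}(Y)\geq\sum_{\s\in\mathcal S}\frac{1-u(\s)^2}{4}\geq0.$$
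Some class in $H^2(Z)$ takes the value $1/o$ on $F$. Hence the values of $u$ fill a coset of $(2/o)\Z$. If $o>1$, this coset meets the open interval $(-1,1)$, and the sum is positive.
\end{proof}

\begin{pro}\label{pro:integral}
If $\zeta$ is a root of unity of prime order $m$, then $\lambda_{12}(\zeta)\in\Z[\zeta]$.
\end{pro}

\begin{proof}
We first show that the lifts of $L_1$ are null-homologous in $\Sigma_m$. By Lemma \ref{lem:cover} and the equality $\lambda_{11}=0$, the longitudes $t^k\ell_1$ are rationally null-homologous in the exterior of these $m$ lifts. They remain so after any of the boundary tori are filled.

The $m$-fold branched cover of the twisted knot is obtained from $\Sigma_m$ by surgery on all $m$ lifts, along the slopes $t^k(\mu_1+p_1\ell_1)$. We perform these surgeries one at a time, starting with $k=0$. All the intermediate manifolds are rational homology spheres, and Lemma \ref{lem:Lee} applies at each stage. So $d_{\rm tot}$ never increases if $p_1>0$, and never decreases if $p_1<0$.

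The twisted knot is isotopic to $J$. Hence the last manifold is homeomorphic to $\Sigma_m$ by an orientation preserving map, and $d_{\rm tot}$ is constant along the whole sequence. The strict case of Lemma \ref{lem:Lee}, applied to the first surgery, shows that $\ell_1=0$ in $H_1(\Sigma_m)$.

Now let $N$ be the exterior in $\Sigma_m$ of the lifts of $L_2$. The kernel of $H_1(N)\to H_1(\Sigma_m)$ is generated by the meridians $t^k\mu_2$. Thus $\ell_1=c(t)\mu_2$ in $H_1(N)$ for some $c\in\Lambda_m$. On the other hand, setting $\mu_1=0$ in Lemma \ref{lem:cover} shows that $H_1(N;\Q)$ is free on $\mu_2$ and that $\ell_1=-\lambda_{12}(t)\mu_2$ there. Hence $\lambda_{12}(\zeta)=-c(\zeta)\in\Z[\zeta]$.
\end{proof}

\subsection{The proof of Theorem \ref{theo:poly}}
We combine the two propositions by means of an arithmetic lemma.

\begin{lem}\label{lem:arith}
Let $\lambda\in\Q(t)$ have no pole on the unit circle. If $\lambda(\zeta)\in\Z[\zeta]$ for every root of unity $\zeta$ of prime order, then $\lambda\in\Q[t^{\pm1}]$.
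\end{lem}

\begin{proof}
Suppose not. Write $\lambda=A/B$, where $A,B\in\Z[t]$ are coprime in $\Q[t]$. Then $B$ has a primitive irreducible factor
$$b(t)=b_0\prod_k(t-r_k)\in\Z[t]$$
of positive degree, with $b(0)\neq0$. Each $r_k$ is a pole of $\lambda$, so $|r_k|\neq1$. Choose $U_1,U_2\in\Z[t]$ such that $U_1A+U_2b$ is a non-zero integer $\rho$.

Let $\zeta$ have prime order $m$, where $m\nmid\rho$. In $\Z[\zeta]$ the element $b(\zeta)$ divides $B(\zeta)$, hence $A(\zeta)$, and hence $\rho$. Suppose that a prime ideal of residue characteristic $s$ contains $b(\zeta)$. Then $s$ divides $\rho$, so $s\neq m$, and the reduction of $\zeta$ is a root of $b$ modulo $s$ that has multiplicative order $m$. There are finitely many such $s$, and $b$ is non-zero modulo each of them. So this can happen for only finitely many $m$.

Thus $b(\zeta)$ is a unit for all large primes $m$, and for these $m$
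$$|b(1)|=\prod_{\xi^m=1}|b(\xi)|=|b_0|^m\prod_k|1-r_k^m|.$$
As $m\to\infty$, the right side is asymptotic to $\mathcal M^m$, where $\mathcal M:=|b_0|\prod_k\max\{1,|r_k|\}$. It follows that $\mathcal M=1$. Then $|b_0|=1$ and $|r_k|<1$ for all $k$, which gives $0<|b(0)|<1$. This is impossible for an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:poly}]
By Propositions \ref{pro:circle} and \ref{pro:integral} and Lemma \ref{lem:arith}, we have $\lambda_{12}\in\Q[t^{\pm1}]$. The product $\Delta_J\lambda_{12}$ has integer coefficients, and $\Delta_J$ is primitive because $\Delta_J(1)=1$. Gauss's lemma gives $\lambda_{12}\in\Z[t^{\pm1}]$.
\end{proof}

\section{Applications and examples}
\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{corol:genus}]
Let $f$ be as in Theorem \ref{theo:main} a). If $f=0$, then $\Delta_K=\Delta_{K'}$ and $2g(K)\geq\deg\Delta_K=2g(K')$. If $f\neq0$, then $f$ is not a monomial, because $f(1)=0$. In that case $1-q_1q_2f(t)f(t^{-1})$ has positive degree, and
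$$2g(K)\geq\deg\Delta_K>\deg\Delta_{K'}=2g(K').\qedhere$$
\end{proof}

It is shown in \cite{CDS} that the unknot is not $2$-adjacent to any non-trivial fibered knot. The same paper introduces the directed graph whose vertices are knots and whose edges are the $2$-adjacencies. Theorem \ref{theo:main} gives the following restrictions on this graph, with no assumption about cosmetic crossings.

\begin{corol}
Suppose that $K\ad{2}K'$.

a) If $\Delta_K=1$, and in particular if $K$ is trivial, then $\Delta_{K'}=1$.

b) The determinant of $K'$ divides that of $K$.

c) If $K$ is fibered and $K'$ is alternating, then $K'$ is fibered.

\noindent Moreover, the Alexander polynomial is constant along every directed cycle of $2$-adjacencies.
\end{corol}

\begin{proof}
Everything follows from the divisibility of $\Delta_K$ by $\Delta_{K'}$ in $\Z[t^{\pm1}]$. For c), note that a factor of a monic polynomial is monic, and that an alternating knot with monic Alexander polynomial is fibered (\cite{Mu}).
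\end{proof}

Lee \cite{Le} proves that a knot whose double branched cover is an L-space has no cosmetic generalized crossing change. This class contains the alternating and the quasi-alternating knots. Combining his theorem with ours, we obtain:

\begin{corol}
Suppose that the double branched cover of $K'$ is an L-space, that $K\ad{n}K'$ with $n>1$, and that $K$ is not isotopic to $K'$. Then $g(K)>g(K')$. If $n\geq3$, then also $\deg\Delta_K<2g(K)$.
\end{corol}

\begin{proof}
The first claim follows from Theorem \ref{theo:equiv}. If $n\geq3$, then Theorem \ref{theo:main} c) gives $\deg\Delta_K=\deg\Delta_{K'}\leq2g(K')<2g(K)$.
\end{proof}

\subsection{Examples}
We finish by constructing the knots promised in Theorem \ref{theo:main} b).

\begin{proof}[Proof of Theorem \ref{theo:main} b)]
Call a pair of disjoint crossing discs $D_1,D_2$ for the unknot $U$ {\it admissible} if twisting along either disc alone, by any amount, leaves $U$ unknotted. Given such a pair, let $K_0$ be obtained from $U$ by the changes of orders $-q_1$ and $-q_2$. Then $K_0\ad{2}U$ with orders $q_1,q_2$, and by \eqref{eq:det}
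$$\Delta_{K_0}=1-q_1q_2\lambda_{12}(t)\lambda_{12}(t^{-1}).$$
For any knot $K'$ we have $K_0\#K'\ad{2}K'$, and the Alexander polynomial is multiplicative under connected sum. So it suffices to realize each $f$, up to sign, as the function $\lambda_{12}$ of an admissible pair.

We begin with two pairs. The discs at two separate kinks of $U$ have $\lambda_{12}=0$. Next, view $U$ as the boundary of a plumbing of two flat unknotted annuli, with
$$V=\begin{pmatrix}0&1\\0&0\end{pmatrix},$$
and take the discs that cut across the two bands. This pair is admissible, and \eqref{eq:lambda} gives $\lambda_{12}=1-t$.

The computation in Lemma \ref{lem:cover} applies equally to the infinite cyclic cover of the complement of $U$. It shows that $-\lambda_{12}$ is the equivariant linking number of the lifts of $L_1$ and $L_2$ there. Regard each $D_j$ as a thin strip that runs along an arc with ends on $U$. Push a finger of $D_2$ along a path in the complement of $U$, and then through $D_1$. This is an isotopy of $D_2$ relative to $U$, so the new pair is again admissible.

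The move changes four crossings between $L_1$ and $L_2$. The two long edges of each strip are oppositely oriented, and they are joined by a turn around $U$. Hence the four contributions add up to a change of $\lambda_{12}$ by $\pm t^k(1-t)^2$. We can obtain any $k$ by winding the finger around $U$, and either sign by choosing the side from which it passes through $D_1$.

Repeating the move, we realize every Laurent polynomial that is congruent to $0$ or to $1-t$ modulo $(1-t)^2$. Up to sign, these are exactly the $f\in\Z[t^{\pm1}]$ with $f(1)=0$ and $|f'(1)|\leq1$.
\end{proof}

\begin{remark}{\rm
Suppose that $K\ad{n}K'$ with $n>1$ and $g(K)<g(K')$. By Theorem \ref{theo:equiv}, $K'$ has a cosmetic generalized crossing change. By Theorem \ref{theo:main}, it also satisfies $\deg\Delta_{K'}\leq2g(K)<2g(K')$. We do not know whether this case can be excluded without proving the cosmetic crossing conjecture for $K'$.}
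\end{remark}

\end{document}
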